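\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theo}[lemma]{Theorem}
\newtheorem{coro}[lemma]{Corollary}
\newtheorem{pro}[lemma]{Proposition}
\newtheorem{fed}[lemma]{Definition}
\numberwithin{equation}{section}

\newcommand{\B}{\mathbb B}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\toep}{\mathfrak T}
\newcommand{\cald}{\mathfrak D}
\newcommand{\LL}{\mathfrak L}
\newcommand{\lap}{\tilde\Delta}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\sn}[1]{\|#1\|_{\mathrm{Sch}}}

\begin{document}

\title{Limits of Toeplitz operators and logarithmic means of Berezin transforms}
\author{Claude}
\date{Autonomous unpublished manuscript}
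\maketitle

\begin{abstract}
Let $A^p$, $1<p<\infty$, be a standard weighted Bergman space on the unit ball.
We prove that its Toeplitz algebra is the norm closure of the operators with bounded invariant
Laplacian, and also of the operators that satisfy a first order difference condition.
This removes the hypothesis of radiality from a theorem of Su\'arez.
The approximation is explicit: the logarithmic Riesz means of order $\delta$ of the operators
$T_{B_k(S)}$ converge to $S$ for every $S$ in the algebra if and only if $\delta>1-|1/2-1/p|$.
\end{abstract}

\section{Introduction and preliminaries}

Let $\B$ be the unit ball of $\C^n$, with normalized volume $dV$. Write
$[z,w]=1-\sum z_i\overline w_i$ and $[z]=[z,z]$, and let $d\tau=[z]^{-n-1}dV$ be the invariant measure.
For $\nu>n$ consider the probability measure
$$
d\mu_\nu=c_\nu[z]^\nu d\tau,\qquad c_\nu=\frac{\Gamma(\nu)}{n!\,\Gamma(\nu-n)} .
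$$
Fix $\nu>n$ and $1<p<\infty$, let $q$ be the conjugate exponent, and put $\mu=\mu_\nu$.
The Bergman space $A^p=A^p_\nu$ consists of the holomorphic functions in $L^p=L^p(\mu)$.
Its reproducing kernel is $K(z,w)=K_w(z)=[z,w]^{-\nu}$, and $P$ is the projection with this kernel.
The Toeplitz operator with symbol $a\in L^\infty$ is $T_af=P(af)$. The Toeplitz algebra $\toep$
is the closed subalgebra that these operators generate in the algebra $\LL(A^p)$ of bounded operators.

For the classical space ($n=1$, $\nu=p=2$), Su\'arez \cite{S08} described the radial members of $\toep$.
If $Sz^j=\lambda_jz^j$, then $S\in\toep$ exactly when $\lambda$ is in the $\ell^\infty$-closure of $d_1$,
or equivalently of $d_2$. Here $d_r$ is the space of bounded sequences whose differences of order $r$ are $O(j^{-r})$.
Another equivalent condition is that $Q_k(S):=T_{B_k(S)}$ tends to $S$ in norm, where $B_k$ is the
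$k$-Berezin transform.

The radial theory has been extended to the ball and to weighted spaces \cite{GMV,BHV,DDMO},
and recently to bounded symmetric domains \cite{DDO}. Less is known about operators that are not radial.
Xia \cite{X} proved that Toeplitz operators are dense in $\toep$ for the unweighted $A^2$, and Wu and Zhao \cite{WZ}
extended this to $p\ne2$. On the Fock space, Dewage and Mitkovski \cite{DM} identified the Toeplitz algebra with the
closure of the domain of the Laplacian, using that the heat semigroup acts there by contractions on operators.
On the Bergman space the analogous uniform bound fails. Mitkovski and Ouyang \cite{MO}
found a compact operator $S$ on the classical space with $\sup_k\|Q_k(S)\|=\infty$, answering a question from \cite{S05}.

We show that both closure descriptions nevertheless hold for all operators, and that
$Q_k(S)\to S$ holds throughout $\toep$ in the sense of a suitable summation method.
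The following spaces replace $d_1$ and $d_2$. We write $\la\, ,\ra$ for the pairing given by $\mu$, and
$\lap=[z]\big(\sum_i\partial_i\overline\partial_i-\sum_{i,j}z_i\overline z_j\partial_i\overline\partial_j\big)$
for the invariant Laplacian.

\begin{fed}
An operator $S\in\LL(A^p)$ belongs to $\cald_1$ if there is a constant $C$ such that
$$
\Big|\la Sf,g\ra-\sum_{i=1}^n\la S(z_if),z_ig\ra\Big|\le C\,\|f\|_{L^p(\mu_{\nu+1})}\|g\|_{L^q(\mu_{\nu+1})}
$$
for all holomorphic polynomials $f,g$. It belongs to $\cald_2$ if $\lap B_0(S)=B_0(T)$ for some $T\in\LL(A^p)$,
and then we write $T=\lap S$.
\end{fed}

For $p=2$ and $S=S^*$, the first condition says that
$$
\pm\Big(S-\sum T_{z_i}^*ST_{z_i}\Big)\le C\Big(I-\sum T_{z_i}^*T_{z_i}\Big).
$$
For a radial operator on the classical space it says that $(j+2)\lambda_j-(j+1)\lambda_{j+1}$ is bounded, that is, $\lambda\in d_1$.
The space $\cald_2$ comes from \cite{S08}, where its radial part is identified with $d_2$.

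For integers $N\ge3$ define the logarithmic Riesz means
$$
Q_N^0=Q_N,\qquad Q_N^\delta=\delta\int_0^1(1-t)^{\delta-1}\,Q_{\lfloor N^t\rfloor}\,dt\quad(\delta>0).
$$
Thus $Q_N^\delta(S)$ is a Toeplitz operator whose symbol is a convex combination of $B_1(S),\dots,B_N(S)$. Put
$$
\delta_p=1-\Big|\frac12-\frac1p\Big| .
$$
Our main result, Theorem \ref{main}, states that for $\delta>\delta_p$,
$$
\toep=\overline{\cald_1}=\overline{\cald_2}=\{S\in\LL(A^p):\ \|Q_N^\delta(S)-S\|\to0\}.
$$
The range of $\delta$ cannot be enlarged. Theorem \ref{norms} gives the exact order of $\|Q_N^\delta\|$ for every $\delta\ge0$.
In particular, $\|Q_k\|\asymp(\log k)^{\delta_p}$, so the growth detected in \cite{MO} is precisely logarithmic.

The proof compares $Q_k$ with a Schur multiplier that depends only on the hyperbolic distance.
For $p=2$ our model is the theory of radial Schur multipliers on trees and hyperbolic graphs, due to
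Haagerup, Steenstrup and Szwarc \cite{HSS}, Ozawa \cite{O}, and Mei and de la Salle \cite{MS}, who also study Riesz means.
The summation by parts over scales in Section \ref{upper} is adapted from that theory.

Constants may depend on $n,\nu,p$ and $\delta$. We use the following standard facts (see \cite[Ch.~1, 2]{Z}).
The dual of $A^p$ is $A^q$, and $\|K_z\|_p\|K_z\|_q\le C[z]^{-\nu}$.
The involution $\varphi_z$ that exchanges $0$ and $z$ satisfies
\begin{equation}\label{mob}
[\varphi_z(u),\varphi_z(v)]=\frac{[z][u,v]}{[u,z][z,v]} .
\end{equation}
The function $d(u,v)=\log\big(|[u,v]|^2/([u][v])\big)\ge0$ differs by at most $\log4$ from twice the Bergman distance,
so it satisfies the triangle inequality up to an additive constant.
By \cite[Thm.~2.10]{Z} we can fix $0<\eps\le1/2$ such that
\begin{equation}\label{kplus}
K^+(u,v):=|K(u,v)|\,e^{\eps d(u,v)}\ \text{ is the kernel of a bounded operator on $L^p$ and on $L^q$.}
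\end{equation}
We also use the Marcinkiewicz--Zygmund theorem: an operator on $L^p$ extends to $L^p(\ell^2)$ with the same norm.
By Fubini's theorem it then extends to $L^p(\ell^p(\ell^2))$ as well.

\subsection{The $k$-Berezin transform}

These transforms were introduced in \cite{S04}; see \cite{BHV2} for weighted spaces on the ball.

\begin{fed}
Let $k\ge0$ and write $[u,v]^k=\sum_\alpha C_{k,\alpha}u^\alpha\overline v^\alpha$. For $S\in\LL(A^p)$ set
$$
B_k(S)(z)=\frac{c_{\nu+k}}{c_\nu}\,[z]^\nu\sum_\alpha C_{k,\alpha}\la S(\varphi_z^\alpha K_z),\varphi_z^\alpha K_z\ra .
$$
\end{fed}

Then $\|B_k(S)\|_\infty\le C_k\|S\|$, the map $B_0$ is injective, and
$B_k(T_f)(z)=\int f\circ\varphi_z\,d\mu_{\nu+k}$. The last integral tends to $f(z)$ as $k\to\infty$ if $f$ is bounded and continuous.

The kernel of $S$ is $S(v,u)=\la SK_u,K_v\ra$. It is the integral kernel of $SP$ on $L^p$.
We call $S$ a \emph{polynomial operator} if its kernel is a polynomial in $v$ and $\overline u$.
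Let $V_jf(z)$ be the average of $f(e^{it}z)$ against the $j$-th Fej\'er kernel. For any $S$, the operators $V_jSV_j$ are polynomial,
have norm at most $\|S\|$, and tend to $S$ strongly.
Moreover, if a bounded sequence $S_j$ tends to $S$ in the weak operator topology, then $B_k(S_j)\to B_k(S)$ pointwise and boundedly,
so $Q_k(S_j)\to Q_k(S)$ in that topology. In particular, the norm of $Q_N^\delta$ as a map on $\LL(A^p)$ can be computed on polynomial operators.

If $S$ is polynomial, \eqref{mob} gives
$$
B_k(S)(z)=\iint S(v,u)\,b_k(z;u,v)\,d\mu(u)d\mu(v),\qquad
b_k(z;u,v)=\frac{c_{\nu+k}}{c_\nu}\,\frac{[u,v]^k[z]^{\nu+k}}{[u,z]^{\nu+k}[z,v]^{\nu+k}} .
$$
We need two familiar identities, valid for every $S\in\LL(A^p)$:
\begin{align}
\lap B_k(S)&=(\nu+k)(\nu+k-n)\big(B_k(S)-B_{k+1}(S)\big),\label{lap}\\
B_0(Q_k(S))&=B_k(Q_0(S)).\label{comm}
\end{align}
By approximation (in the sense of distributions for \eqref{lap}) they reduce to identities for $b_k$.
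Since $b_k$ is holomorphic in $u$ and $\overline v$, it suffices to take $v=u$, where
$b_k=c_\nu^{-1}[u]^{-\nu}c_{\nu+k}[\varphi_u(z)]^{\nu+k}$.
Now \eqref{lap} follows from $\lap[z]^t=t(t-n)[z]^t-t^2[z]^{t+1}$ and the invariance of $\lap$.
Identity \eqref{comm} follows because $\int[\varphi_u(z)]^{\nu+k}[\varphi_a(z)]^\nu d\tau(z)$ is symmetric in $u$ and $a$.

\section{An integral formula}

For $u,a,v,b\in\B$ define, with principal logarithms,
$$
\Lambda=\Lambda(u,a;v,b)=\log[u,v]+\log[b,a]-\log[u,a]-\log[b,v].
$$
By \eqref{mob} and continuity, $\Lambda$ is unchanged when $\varphi_z$ is applied to all four points.
Taking $z=u$ leaves only two logarithms of numbers with positive real part.
Also, $2\re\Lambda=d(u,v)+d(a,b)-d(u,a)-d(v,b)$. Therefore
\begin{equation}\label{Lam}
|\im\Lambda|<\pi,\qquad -d(u,a)-d(v,b)-C\le\re\Lambda-d(u,v)\le C .
\end{equation}
For $k\ge1$ put
$$
H(s)=\frac{\Gamma(s)\Gamma(\nu-s)^2}{\Gamma(\nu)^2},\qquad
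\Theta_k(s)=\frac{\Gamma(2\nu-n+k)\,\Gamma(k+s)}{\Gamma(\nu-n+k)\,\Gamma(\nu+k)},
$$
$$
m_k(w)=\frac1{2\pi i}\int_{\re s=1/2}H(s)\Theta_k(s)e^{-sw}ds,\qquad
m(w)=\frac1{2\pi i}\int_{\re s=1/2}H(s)e^{-sw}ds .
$$
Up to a power of $|s|$, the function $H$ decays like $e^{-3\pi|\im s|/2}$. Hence $m_k$ and $m$ are holomorphic
in a neighborhood of the strip $\Sigma=\{|\im w|\le\pi+1\}$.

\begin{fed}
Let $F$ be holomorphic near $\Sigma$, with $F(r)\to0$ as $r\to+\infty$. For $R\ge0$ and $W\ge1$ set
$$
\|F\|_{R,W}=\sup_{w\in\Sigma}\Big(1+\frac{|\re w-R|}{W}\Big)^3\big(W|F'(w)|+W^2|F''(w)|\big).
$$
\end{fed}

\begin{lemma}\label{mk}
On $\Sigma$ we have $|m'(w)|+|m''(w)|\le Ce^{-|\re w|/2}$, $m(-\infty)=1$, $m(+\infty)=0$, and $|m_k|\le C$. Moreover,
\begin{align}
|m_k(w)-1|&\le Ck^{-\eta}(1+e^{\eta\re w})&&(w\in\Sigma,\ 0<\eta\le1/2),\label{near1}\\
\|m_{\lfloor e^t\rfloor}-m(\cdot-t)\|_{t,1}&\le Ce^{-t}&&(t\ge0).\label{nearm}
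\end{align}
\end{lemma}

\begin{proof}
For $|\re s|\le1/2$ we have $\Theta_k(s)=k^s\big(1+O((1+|s|)^2/k)\big)$. This follows from Stirling's formula when $(1+|s|)^2\le k$,
and from $|\Gamma(k+s)|\le\Gamma(k+\re s)$ otherwise.
Integrating on $\re s=1/2$ gives $|m_k(w)|\le C(ke^{-\re w})^{1/2}$. Moving to $\re s=-1/2$, across the pole at $0$, gives
$|m_k(w)-\Theta_k(0)|\le C(e^{\re w}/k)^{1/2}$. These bounds yield $|m_k|\le C$ and \eqref{near1}.
The same argument gives the limits of $m$.

Differentiation in $w$ removes the pole, so derivatives may be estimated on either line. This gives the bound for $m'$ and $m''$.
It also gives \eqref{nearm}, because
$|\Theta_{\lfloor e^t\rfloor}(s)-e^{ts}|\le C(1+|s|)^2e^{t\re s-t}$.
\end{proof}

\begin{pro}\label{formula}
If $k\ge1$ and the kernel of $S\in\LL(A^p)$ is in $L^1(\mu\times\mu)$, then
$$
Q_k(S)(b,a)=\iint K(b,v)\,S(v,u)\,K(u,a)\,m_k(\Lambda)\,d\mu(u)d\mu(v).
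$$
\end{pro}

\begin{proof}
The kernels of $V_jSV_j$ tend to that of $S$ in $L^1$, so we may assume that $S$ is polynomial.
By Fubini's theorem it is enough to prove
$$
\int b_k(z;u,v)K(b,z)K(z,a)\,d\mu(z)=K(b,v)K(u,a)\,m_k(\Lambda).
$$
Both sides are holomorphic in $(u,b)$ and antiholomorphic in $(v,a)$, so we may take $v=u$ and $b=a$.
Let $a'=\varphi_u(a)$, so that $e^\Lambda=[a']$. After the change of variables $z\mapsto\varphi_u(z)$, the left side is $|K(u,a)|^2$ times
\begin{align*}
c_{\nu+k}\int\frac{[z]^{2\nu+k}}{|[z,a']|^{2\nu}}\,d\tau(z)
&=\frac{c_{\nu+k}}{c_{2\nu+k}}\;{}_2F_1(\nu,\nu;2\nu+k;1-e^\Lambda)\\
&=\frac{\Gamma(2\nu-n+k)}{\Gamma(\nu)\Gamma(\nu-n+k)}\int_0^\infty\frac{t^{\nu-1}\,dt}{(1+t)^{\nu+k}(1+te^\Lambda)^\nu}.
\end{align*}
The first equality comes from the power series of $[z,a']^{-\nu}$, and the second is Euler's integral. Substitute
$$
(1+te^\Lambda)^{-\nu}=\frac1{2\pi i}\int_{\re s=1/2}\frac{\Gamma(s)\Gamma(\nu-s)}{\Gamma(\nu)}\,t^{-s}e^{-s\Lambda}\,ds .
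$$
The integral in $t$ then equals $\Gamma(\nu-s)\Gamma(k+s)/\Gamma(\nu+k)$, and we obtain $m_k(\Lambda)$.
\end{proof}

\section{Upper estimates}\label{upper}

Let $X=\B\times\B$, with points $x=(u,a)$ and $y=(v,b)$. Let $M$ be a bounded measurable function on $X\times X$, and let
$S$ be an integral operator on $L^p$ with a bounded kernel, not necessarily holomorphic. Define $\Phi_M(S)$ to be the operator on $L^p$ with kernel
$$
\Phi_M(S)(b,a)=\iint K(b,v)S(v,u)K(u,a)M(x,y)\,d\mu(u)d\mu(v).
$$
Let $\tn M$ be the least constant with $\|\Phi_M(S)\|\le\tn M\,\|S\|$ for all such $S$.
For fixed $S,f,g$, the number $\la\Phi_M(S)f,g\ra$ is the integral of $M$ against a finite measure.
So the triangle inequality for $\tn{\cdot}$ applies to boundedly convergent series and integrals.

For integers $\sigma\ge0$ let $X_\sigma=\{(u,a):\sigma\le d(u,a)<\sigma+1\}$. When working on $X_\sigma\times X_{\sigma'}$ we write
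$D=1+\sigma+\sigma'$. If $M(x,y)=\la\xi(x),\xi'(y)\ra$, where $\xi$ vanishes off $X_\sigma$ and $\xi'$ vanishes off $X_{\sigma'}$, then
\begin{equation}\label{basic}
\tn M\le Ce^{-\eps D}\,\sup_x\|\xi(x)\|_{\ell^p(\ell^2)}\,\sup_y\|\xi'(y)\|_{\ell^q(\ell^2)} .
\end{equation}
Indeed, $\la\Phi_M(S)f,g\ra=\la S\mathbf f,\mathbf g\ra$, where $\mathbf f(u)=\int K(u,a)f(a)\xi(u,a)\,d\mu(a)$ and
$\mathbf g$ is formed in the same way from $g$ and $\xi'$. By \eqref{kplus}, the norm of $\mathbf f$ in $L^p(\ell^p(\ell^2))$ is at most
$Ce^{-\eps\sigma}\|f\|_p\sup\|\xi\|$, and similarly for $\mathbf g$. The Marcinkiewicz--Zygmund theorem now gives \eqref{basic}.

The Schur norm $\sn G$ of a function on a product set is the infimum of $\sup\|\xi\|\,\sup\|\xi'\|$ over all representations
$G(x,y)=\la\xi(x),\xi'(y)\ra$ with measurable $\ell^2$-valued $\xi,\xi'$. It is submultiplicative and countably subadditive.
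The Schur norm of a block diagonal sum is the supremum of the norms of the blocks.

\begin{lemma}\label{bump}
Let $n_0=4n+1$. If $\psi\in C^\infty(\C)$ is supported in $|\zeta|\le1$ and $t\ge e^{-3}$, then
$\sn{\psi(t[u,v])}\le C\|\psi\|_{C^{n_0}}$ on $\B\times\B$.
\end{lemma}

\begin{proof}
The function $|[u,v]|^{1/2}$ satisfies the triangle inequality on $\overline\B$ and is a doubling metric on the sphere \cite[\S5.1]{R}.
Take a maximal $t^{-1/2}$-separated set $\{\zeta_j\}$ in the sphere. Our function vanishes unless $u$ and $v$ lie in $\{1-|z|\le1/t\}$.
Partition this region into cells $E_j\subset\{|[z,\zeta_j]|\le4/t\}$.
Each cell interacts with a bounded number of cells. Hence the function is a sum of a bounded number of block diagonal functions,
and it suffices to treat one interacting pair.

After a unitary change of coordinates both cells lie in $\{|1-z_1|\le C/t\}$. Write
$u=(1-\alpha_1/t,\alpha'/\sqrt t)$ and $v=(1-\beta_1/t,\beta'/\sqrt t)$. Then $|\alpha|,|\beta|\le C$ and
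$$
t[u,v]=\alpha_1+\overline\beta_1-\alpha_1\overline\beta_1/t-\alpha'\cdot\overline{\beta'} .
$$
As a function of $(\alpha,\beta)\in\R^{4n}$, multiplied by a fixed cutoff, $\psi(t[u,v])$ has $C^{n_0}$-norm at most $C\|\psi\|_{C^{n_0}}$.
The sum of the moduli of its Fourier coefficients obeys the same bound, and each exponential has Schur norm $1$.
\end{proof}

Fix $\chi\in C^\infty(\C)$, equal to $1$ on $|\zeta|\le1/4$ and supported in $|\zeta|\le1/2$. Put
$\phi(\zeta)=\chi(\zeta)-\chi(e\zeta)$, and for $j\in\Z$ let
$$
\chi_j=\chi(e^j[u,v]),\qquad \phi_j=\phi(e^j[u,v])=\chi_j-\chi_{j+1},
$$
$$
h=\lfloor-\log[u]\rfloor,\qquad h'=\lfloor-\log[v]\rfloor,\qquad r_j=h+h'-2j .
$$
Then $\sum_j\phi_j=1$, and $\chi_j\equiv1$ for $j\le-3$. By Lemma \ref{bump}, $\sn{\chi_j}\le C$ for all $j$.
Since $2|[u,v]|\ge\max([u],[v])$, both $\chi_j$ and $\phi_j$ vanish unless $h,h'\ge j$.

Where $\phi_j\ne0$ we have $d(u,v)=r_j+O(1)$. At such points of $X_\sigma\times X_{\sigma'}$, \eqref{Lam} gives
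$|\re\Lambda-r_j|\le C_0D$ for a constant $C_0$. Let $\mathcal C_D$ be the boundary of the rectangle
$|\re z|\le C_0D+1$, $|\im z|\le\pi+1$. For $F$ holomorphic near $\Sigma$, Cauchy's formula gives, on $X_\sigma\times X_{\sigma'}$,
\begin{equation}\label{cauchy}
\phi_jF(\Lambda)=\frac1{2\pi i}\int_{\mathcal C_D}F(r_j+z)\,G_{j,z}\,dz,\qquad G_{j,z}=\frac{\phi_j}{z+r_j-\Lambda},
\end{equation}
where $G_{j,z}=0$ if $\phi_j=0$.

\begin{lemma}\label{Gjz}
On $X_\sigma\times X_{\sigma'}$ we have $\sn{G_{j,z}}\le CD^2$ for all $j\in\Z$ and $z\in\mathcal C_D$.
\end{lemma}

\begin{proof}
Since $[u]/2\le|[u,a]|\le2e^{d(u,a)}[u]$, we have $\log|[u,a]|=-h+O(D)$. Likewise $\log|[b,v]|=-h'+O(D)$.
Where $\phi_j\ne0$, the definition of $\Lambda$ then gives $\log|[b,a]|=-j+O(D)$.
So only $O(D)$ terms of $G_{j,z}=\sum_l\phi(e^l[b,a])G_{j,z}$ are not identically zero, and they have $j,l\ge-3$.

Where $\phi_j\neq0$, the number $\zeta=z+r_j-\Lambda$ satisfies $1\le|\zeta|\le CD$. Extend $1/\zeta$ from this annulus to a smooth doubly periodic function,
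with periods comparable to $D$ and with each derivative bounded independently of $D$. By the Cauchy--Schwarz inequality and Parseval's identity,
$$
\frac1\zeta=\sum_\omega a_\omega e^{i\re(\overline\omega\zeta)}\ \text{ on the annulus},\qquad \sum_\omega|a_\omega|(1+|\omega|)^{2n_0}\le CD .
$$
Now $\zeta$ equals $-\log(e^j[u,v])-\log(e^l[b,a])$ plus a function of $x$ plus a function of $y$.
Hence, up to unimodular factors that depend on $x$ alone or on $y$ alone,
$\phi_j\,\phi(e^l[b,a])e^{i\re(\overline\omega\zeta)}$ equals $\psi_\omega(e^j[u,v])\psi_\omega(e^l[b,a])$.
Here $\psi_\omega(w)=\phi(w)e^{-i\re(\overline\omega\log w)}$, with $\log$ extended smoothly from $\operatorname{supp}\phi\cap\{\re w\ge0\}$ to $\C$.
By Lemma \ref{bump} this product has Schur norm at most $C(1+|\omega|)^{2n_0}$. Summing over $\omega$ and $l$ finishes the proof.
\end{proof}

The exponent $\delta_p$ comes from the next lemma.

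\begin{lemma}\label{model}
Let $G_j$, $j\in\Z$, vanish off $(X_\sigma\times X_{\sigma'})\cap\{h,h'\ge j\}$ and satisfy $\sn{G_j}\le1$.
Let $R\ge0$, $W\ge1$, and let $\gamma\in C^1(\R)$ satisfy
$W|\gamma(r)|+W^2|\gamma'(r)|\le(1+|r-R|/W)^{-3}$. Then
$$
\tn{\textstyle\sum_j\gamma(r_j)G_j}\le Ce^{-\eps D}(1+R/W)^{\delta_p}.
$$
\end{lemma}

\begin{proof}
By a smooth partition of unity at scale $W$, write $\gamma=\sum_{l\in\Z}\gamma_l$, with $\gamma_l$ supported in $|r-R-lW|\le W$. Then
$$
\gamma_l(r)=\int\tilde\gamma_l(t)e^{itr}dt,\qquad
\|\tilde\gamma_l\|_1\le C\|\gamma_l\|_2^{1/2}\|\gamma_l'\|_2^{1/2}\le CW^{-1}(1+|l|)^{-3}.
$$
Fix $l$, put $L=(1+|l|)(R+W)$, and define the subsets of $\Z^2$
\begin{align*}
J(x)&=\{(k,j):\ 0\le h-j\le L,\ k=\lfloor h/W\rfloor\},\\
J'(y)&=\{(k,j):\ 0\le h'-j\le L,\ |kW+h'-2j-R-lW|\le2W\}.
\end{align*}
If $\gamma_l(r_j)G_j(x,y)\ne0$, then $h-j$ and $h'-j$ are nonnegative with sum at most $L$, and so $(\lfloor h/W\rfloor,j)\in J(x)\cap J'(y)$.
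Write $G_j=\la\xi_j(x),\xi_j'(y)\ra$, with vectors of norm at most $2$ that vanish off $X_\sigma$ and $X_{\sigma'}$, respectively. Set
$$
\Xi_t(x)=\big(1_{J(x)}(k,j)\,e^{it(h-2j)}\xi_j(x)\big)_{k,j},\qquad
\Xi_t'(y)=\big(1_{J'(y)}(k,j)\,e^{-ith'}\xi'_j(y)\big)_{k,j}.
$$
Then $\sum_j\gamma_l(r_j)G_j=\int\tilde\gamma_l(t)\la\Xi_t(x),\Xi_t'(y)\ra\,dt$.

Take $k$ as the outer index in the mixed norms. The set $J(x)$ involves one value of $k$ and $O(L)$ values of $j$.
The set $J'(y)$ involves $O(L/W)$ values of $k$, each with $O(W)$ values of $j$. Thus
$$
\|\Xi_t(x)\|_{\ell^p(\ell^2)}\le CL^{1/2},\qquad \|\Xi_t'(y)\|_{\ell^q(\ell^2)}\le CW^{1/2}(L/W)^{1/q}.
$$
By \eqref{basic}, the contribution of $\gamma_l$ is at most $Ce^{-\eps D}(1+|l|)^{-3}(L/W)^{1/2+1/q}$.
Exchanging the roles of $x$ and $y$ gives the same bound with $1/p$ in place of $1/q$.
The smaller of the two exponents is $\delta_p\le1$, so we can sum over $l$.
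\end{proof}

\begin{pro}\label{mult}
$\tn{F(\Lambda)}\le C\,\|F\|_{R,W}\,(1+R/W)^{\delta_p}$.
\end{pro}

\begin{proof}
Write $F(\Lambda)=\sum_j\phi_jF(r_j)+\sum_j\phi_j(F(\Lambda)-F(r_j))$.
Sum the first series by parts, using $F(+\infty)=0$, and apply \eqref{cauchy} to the second. On $X_\sigma\times X_{\sigma'}$ we get
$$
F(\Lambda)=-\sum_j\big(F(r_j+2)-F(r_j)\big)\chi_j+\frac1{2\pi i}\int_{\mathcal C_D}\sum_j\big(F(r_j+z)-F(r_j)\big)G_{j,z}\,dz .
$$
For $z=2$ or $z\in\mathcal C_D$, the function $\gamma(r)=F(r+z)-F(r)=z\int_0^1F'(r+tz)\,dt$ satisfies the hypothesis of Lemma \ref{model}
up to the factor $CD^4\|F\|_{R,W}$. The contour has length $O(D)$. By Lemmas \ref{Gjz} and \ref{model}, the set $X_\sigma\times X_{\sigma'}$ contributes at most
$CD^7e^{-\eps D}\|F\|_{R,W}(1+R/W)^{\delta_p}$. This is summable over $\sigma$ and $\sigma'$.
\end{proof}

From now on $R=\log N$. We have $Q_N^\delta=\int Q_{\lfloor e^t\rfloor}\,d\rho(t)$, where $\rho$ is the point mass at $R$ if $\delta=0$, and has density
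$\delta R^{-\delta}(R-t)^{\delta-1}$ on $(0,R)$ if $\delta>0$. Put
$$
F_N=\rho*m=\int m(\cdot-t)\,d\rho(t).
$$
Propositions \ref{formula} and \ref{mult}, together with \eqref{nearm}, show that if $S\in\LL(A^p)$ has a bounded kernel, then
\begin{equation}\label{compare}
\|Q_N^\delta(S)P-\Phi_{F_N(\Lambda)}(SP)\|\le C\|S\|\int e^{-t}(1+t)\,d\rho(t)\le C\|S\| .
\end{equation}

\begin{pro}\label{upperbound}
We have $\|Q_N\|\le CR^{\delta_p}$. For $\delta>0$ we have
$\|Q_N^\delta\|\le C\sum_W(R/W)^{\delta_p-\delta}$, where $W$ runs over the powers of $2$ in $[1,2R]$.
\end{pro}

\begin{proof}
By \eqref{compare} it suffices to bound $\tn{F_N(\Lambda)}$. If $\delta=0$, then $\|F_N\|_{R,1}\le C$, and Proposition \ref{mult} applies.

Let $\delta>0$. Use a smooth dyadic partition of unity in the distance to the endpoints to write
$\rho=\sum_{E\in\{0,R\}}\sum_W\rho_{E,W}$. The density $\rho_{E,W}$ is supported in $|t-E|\le2W$ and vanishes within $R/3$ of the other endpoint.
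For $W\ge2$ it also vanishes on $|t-E|\le W/2$. Put $A_{0,W}=W/R$ and $A_{R,W}=(W/R)^\delta$. Then
$$
\|\rho_{E,1}\|_1\le CA_{E,1},\qquad W\|\rho_{E,W}\|_\infty+W^2\|\rho_{E,W}'\|_\infty\le CA_{E,W}\quad(W\ge2).
$$
The exponential decay of $m'$ and $m''$ gives $\|\rho_{E,W}*m\|_{E,W}\le CA_{E,W}$; for $W\ge2$ we write the second derivative as $\rho_{E,W}'*m'$.
By Proposition \ref{mult}, the terms with $E=0$ contribute $O(1)$ in total, and those with $E=R$ contribute the stated sum.
\end{proof}

\section{Lower estimates}

Since $Q_N^\delta(I)=I$, we have $\|Q_N^\delta\|\ge1$. So \eqref{compare} gives
$\|\Phi_{F_N(\Lambda)}(SP)\|\le C\|Q_N^\delta\|\,\|S\|$ when $S$ has a bounded kernel. We first turn this into a statement about matrices.

\begin{lemma}\label{extract}
Let $\{a_i\}$ and $\{b_j\}$ be finite subsets of $\B$, each separated by a fixed constant in the Bergman metric. For every matrix $A=(A_{ji})$,
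$$
\big\|\big(A_{ji}F_N(d(a_i,b_j))\big)\big\|_{\ell^p\to\ell^p}\le C\,\|Q_N^\delta\|\,\|A\|_{\ell^p\to\ell^p}.
$$
\end{lemma}

\begin{proof}
For a separated set $\{z_i\}$, the sub-mean value property gives $\sum[z_i]^\nu|f(z_i)|^p\le C\|f\|_p^p$ on $A^p$, and likewise on $A^q$.
By duality, $\|\sum t_i[z_i]^{\nu/q}K_{z_i}\|_p\le C\|t\|_{\ell^p}$. Hence the operator
$$
Sf=\sum_{i,j}A_{ji}\,[a_i]^{\nu/p}f(a_i)\,[b_j]^{\nu/q}K_{b_j}
$$
has norm at most $C\|A\|$, and the matrix
$A'_{j'i'}=[b_{j'}]^{\nu/p}\,\Phi_{F_N(\Lambda)}(SP)(b_{j'},a_{i'})\,[a_{i'}]^{\nu/q}$ has norm at most $C\|Q_N^\delta\|\|A\|$.
By the reproducing property,
$$
\Phi_{F_N(\Lambda)}(SP)(b,a)=\sum_{i,j}A_{ji}[a_i]^{\nu/p}[b_j]^{\nu/q}K(b,b_j)K(a_i,a)\,F_N\big(\Lambda(a_i,a;b_j,b)\big).
$$
Since $\Lambda(a,a;b,b)=d(a,b)$, the coefficient of $A_{ji}$ in $A'_{ji}$ is $F_N(d(a_i,b_j))$.
Multiply the rows and columns of $A$ by independent random signs, multiply those of the resulting $A'$ by the same signs, and take the expectation.
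Only these coefficients survive.
\end{proof}

Next we build a test matrix. Fix a nonzero Schwartz function $\kappa$ on $\R$ whose Fourier transform
$\hat\kappa(\omega)=\int\kappa(x)e^{-ix\omega}dx$ is nonnegative and supported in $[1,2]$. Write $\kappa_W(x)=W^{-1}\kappa(x/W)$ and $\theta=1-\delta_p$.
Assume that $R$ is large, let $\mathcal I=\Z\cap[R/20,R/10]$, and let $\mathcal W$ be any set of powers of $2$ in $[1,\sqrt R]$. Define
$$
\beta=\sum_{W\in\mathcal W}W^\theta\kappa_W,\qquad t_l=l\log4-R,\qquad
\mathcal A(r,x)=\sum_{l\in\mathcal I}\beta(r+t_l)\,\kappa_{2^l}(x).
$$

\begin{lemma}\label{test}
For every $\vartheta\in\R^2$, convolution with $\mathcal A(\cdot+\vartheta)|_{\Z^2}$ has norm at most $CR^\theta$ on $\ell^p(\Z^2)$.
\end{lemma}

\begin{proof}
We first bound convolution with $\mathcal A$ on $L^p(\R^2)$. The case $p=2$ follows from Plancherel's theorem, and by duality we may assume $p>2$.
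Then $1/(2\theta)$ is the exponent conjugate to $p/2$. Let $*_1$ and $*_2$ denote convolution in $r$ and in $x$.

By the Marcinkiewicz multiplier theorem, $\tilde f=\sum_l\kappa_{2^l}*_2f$ satisfies $\|\tilde f\|_p\le C\|f\|_p$.
Let $f_{W,l}$ be the part of $\tilde f$ with frequencies in $[1/W,2/W]\times[2^{-l},2^{1-l}]$. Then
$\mathcal A*f=\sum_{W,l}W^\theta\kappa_W(\cdot+t_l)*_1f_{W,l}$.
The Littlewood--Paley theorem \cite[Ch.~IV]{St} says that the $L^p$-norm of a function is comparable to that of its square function over dyadic rectangles.
Together with the Cauchy--Schwarz inequality and duality, it gives a function $w\ge0$ with $\|w\|_{1/(2\theta)}=1$ such that
$$
\|\mathcal A*f\|_p^2\le C\sum_{W,l}\iint|f_{W,l}(r,x)|^2\Big(W^{2\theta}\int|\kappa_W(s+t_l)|\,w(r+s,x)\,ds\Big)dr\,dx .
$$
Since $W\le R$ and $|t_l|\le R$, the functions $W^{2\theta}\kappa_W(s+t_l)(1+|s|/R)^{4\theta}$ are bounded in $L^{p/2}(ds)$.
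By H\"older's inequality, the expression in parentheses is at most a constant times
$$
w^*(r,x)=\Big(\int w(r+s,x)^{1/(2\theta)}(1+|s|/R)^{-2}ds\Big)^{2\theta}.
$$
We have $\|w^*\|_{1/(2\theta)}\le CR^{2\theta}$. Therefore
$\|\mathcal A*f\|_p^2\le CR^{2\theta}\big\|\sum|f_{W,l}|^2\big\|_{p/2}\le CR^{2\theta}\|f\|_p^2$.

To pass to $\Z^2$, take a Schwartz function $\psi$ with $\hat\psi=1$ on $[0,2]^2$, so that $\mathcal A=\psi*\mathcal A*\psi$.
The map $c\mapsto\sum_{k\in\Z^2}c_k\psi(\cdot-k)$ is bounded from $\ell^p$ to $L^p$, and the map $f\mapsto(\psi*f)|_{\vartheta+\Z^2}$ is bounded from $L^p$ to $\ell^p$,
uniformly in $\vartheta$. Composing these maps with convolution by $\mathcal A$ proves the lemma.
\end{proof}

\begin{lemma}\label{pairing}
Let $U(r)=\int\kappa(x)F_N(r+\log x^2)\,dx$. Then
$$
\Big|\int\beta(r)\,U(R+r)\,dr\Big|\le CR^{-\delta_p}\|Q_N^\delta\| .
$$
\end{lemma}

\begin{proof}
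Identify the disk $\B\cap(\C\times\{0\})$ with the upper half-plane, where
$d(a,b)=\log\big(|a-\overline b|^2/(4\im a\im b)\big)$. For $\vartheta\in[0,1)^2$ and a large integer $L$, take the points
\begin{align*}
a_{h,s}&=s+\tfrac i2e^{-h},&&h\in\mathcal I,\ s\in\Z,\ |s|\le L,\\
b_{h',s'}&=s'+\tfrac i2e^{-h'},&&(h',s')\in\vartheta+\Z^2,\ 0\le h'\le2R,\ |s'|\le L .
\end{align*}
Each family is uniformly separated and has $O(RL)$ points, and
$$
d(a_{h,s},b_{h',s'})=h+h'+\log\big((s'-s)^2+\lambda^2\big),\qquad \lambda=\tfrac12(e^{-h}+e^{-h'})\le1 .
$$
By Lemma \ref{test} and the reflection $h\mapsto-h$, the matrix $\mathcal A(h+h',s'-s)$ has norm at most $CR^\theta$.
Apply Lemma \ref{extract} to it, and pair the result with the vectors whose entries are all $1$.
Average over $\vartheta$, divide by $2L$, and let $L\to\infty$. This gives
$$
\Big|\sum_{h,l\in\mathcal I}\int_0^{2R}\beta(h+h'+t_l)\int\kappa_{2^l}(x)F_N\big(h+h'+\log(x^2+\lambda^2)\big)\,dx\,dh'\Big|\le CR^{1+\theta}\|Q_N^\delta\|.
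$$

The function $F_N$ is bounded and Lipschitz on $\R$, uniformly in $N$. So replacing $\lambda$ by $0$ changes the inner integral by at most
$C2^{-l}\int\log(1+x^{-2})\,dx\le C2^{-R/20}$. The inner integral then becomes $U(R+h+h'+t_l)$.
As $h'$ runs over $[0,2R]$, the variable $r=h+h'+t_l$ covers $[-R/2,R/2]$.
Since $W\le\sqrt R$, the integral of $|\beta|$ outside this interval is $O(R^{-2})$.
Hence the sum above equals $|\mathcal I|^2\int\beta(r)U(R+r)\,dr+O(1)$, and $|\mathcal I|\asymp R$.
\end{proof}

\begin{theo}\label{norms}
For $N\ge3$, the norm of $Q_N^\delta$ as a map on $\LL(A^p)$ satisfies
$$
\|Q_N^\delta\|\asymp
\begin{cases}
(\log N)^{\delta_p-\delta}&\text{if }0\le\delta<\delta_p,\\
\log\log N&\text{if }\delta=\delta_p,\\
1&\text{if }\delta>\delta_p .
\end{cases}
$$
\end{theo}

\begin{proof}
The upper bounds follow from Proposition \ref{upperbound}. As $\|Q_N^\delta\|\ge1$, it remains to prove the lower bounds for $\delta\le\delta_p$ and large $N$.
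Since $\int\kappa=0$, we have $U=\rho*g$, where
$$
g(r)=\int\kappa(x)\big(m(r+\log x^2)-m(r)\big)\,dx .
$$
By Lemma \ref{mk}, $m'\in L^1(\R)$ and $\int m'=-1$. The Fourier transform of $\log|x|$ is $-\pi/|\omega|$ away from the origin. Hence $g\in L^1(\R)$ and
$$
\int g=-\int\kappa(x)\log x^2\,dx=\int\hat\kappa(\omega)\,\frac{d\omega}{\omega}>0 .
$$
For $0<\delta\le1$, a change of variables gives
$$
\int\kappa_W(r)U(R+r)\,dr=R^{-\delta}W^{\delta-1}\int g(r)\Big(\delta\int_0^{R/W}\kappa(r/W-t)\,t^{\delta-1}dt\Big)dr .
$$
For $\delta=0$ the same formula holds with $\kappa(r/W)$ in the parentheses. In both cases the expression in parentheses is bounded uniformly in $r,R,W$.
By dominated convergence, as $W\to\infty$ and uniformly in $R\ge W^2$, the last integral in $r$ tends to
$$
b_\delta=\frac{\Gamma(1+\delta)}{2\pi}\,e^{-i\pi\delta/2}\int g\,\cdot\int\hat\kappa(\omega)\,\omega^{-\delta}d\omega\ \ne\ 0 .
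$$
Fix a power of two $W_0$ such that this integral is within $|b_\delta|/2$ of $b_\delta$ whenever $W_0\le W\le\sqrt R$.
If $\mathcal W$ consists of all the powers of $2$ in this range, Lemma \ref{pairing} gives
$$
R^{\delta_p-\delta}\sum_{W\in\mathcal W}W^{\delta-\delta_p}\le C\|Q_N^\delta\| .
$$
The sum is comparable to $1$ if $\delta<\delta_p$, and to $\log R$ if $\delta=\delta_p$.
\end{proof}

\section{Approximation by Toeplitz operators}

For three classes of operators no averaging is needed.

\begin{pro}\label{dense}
We have $\|Q_k(S)-S\|\to0$ in each of the following cases:
\begin{enumerate}
\item[{\rm(a)}] $S$ is a finite product of Toeplitz operators with bounded symbols;
\item[{\rm(b)}] $S\in\cald_2$;
\item[{\rm(c)}] $S\in\cald_1$.
\end{enumerate}
In case {\rm(b)}, $\|Q_k(S)-S\|\le Ck^{-1}(\log k)^{\delta_p}\|\lap S\|$ for $k\ge3$.
\end{pro}

\begin{proof}
(a) Let $K_r^+$ be the kernel of the $r$-th power of the operator in \eqref{kplus}. If $S$ has $r$ factors, the approximate triangle inequality for $d$ gives
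$|S(v,u)|e^{\eps d(u,v)}\le C_SK^+_{r+1}(v,u)$. In particular, the kernel of $S$ is integrable.
By \eqref{near1} and \eqref{Lam}, $|m_k(\Lambda)-1|\le Ck^{-\eps}e^{\eps d(u,v)}$.
Proposition \ref{formula} and the reproducing property now show that the kernel of $Q_k(S)-S$ is dominated by $C_Sk^{-\eps}K^+_{r+3}$.

(b) We follow the telescoping argument of \cite{S08}, with Theorem \ref{norms} in place of the bound for radial operators.
By \eqref{lap}, $B_k$ is a polynomial in $\lap$ applied to $B_0$. Thus $\lap B_k(S)=B_k(\lap S)$, and
$$
Q_k(S)-Q_{k+1}(S)=\frac{Q_k(\lap S)}{(\nu+k)(\nu+k-n)} .
$$
The right side has norm at most $Ck^{-2}(\log k)^{\delta_p}\|\lap S\|$. So $Q_k(S)$ converges at the stated rate to some operator $S'$.
By \eqref{comm}, $B_0(S')=\lim_kB_k(T_{B_0(S)})=B_0(S)$ pointwise, and hence $S'=S$.

(c) By duality there is $Y\in\LL(A^p_{\nu+1})$ with $\la Sf,g\ra-\sum_i\la S(z_if),z_ig\ra=\la Yf,g\ra_{\nu+1}$ for polynomials $f,g$,
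where the subscript indicates the pairing given by $\mu_{\nu+1}$. Iterating, we obtain
\begin{equation}\label{series}
\la Sf,g\ra=\sum_{j\ge0}\sum_{|\alpha|=j}\frac{j!}{\alpha!}\,\la Y(z^\alpha f),z^\alpha g\ra_{\nu+1}.
\end{equation}
Indeed, by the Marcinkiewicz--Zygmund theorem the remainder after $j$ steps is at most $C\|S\|\,\||z|^jf\|_p\||z|^jg\|_q$, which tends to $0$.
For the same reason, the $j$-th term of \eqref{series} is at most
$$
C\|Y\|\,\||z|^jf\|_{L^p(\mu_{\nu+1})}\||z|^jg\|_{L^q(\mu_{\nu+1})}.
$$
The sums $\sum_j|z|^{jp}$ and $\sum_j|z|^{jq}$ are $O(1/[z])$. So by H\"older's inequality these bounds add up to at most $C\|Y\|\|f\|_p\|g\|_q$.
It follows that replacing $Y$ by $V_lYV_l$ in \eqref{series} defines a bounded sequence of polynomial operators that tends to $S$ in the weak operator topology.
It therefore suffices to prove that $\|Q_k(S)-S\|\le Ck^{-\eta}\|Y\|$ for some fixed $\eta>0$, when $Y$ is polynomial.

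Let $Z(u,v)$ be bounded and holomorphic in $u$ and $\overline v$. Expanding $Z$ and $1/[u,v]$ in power series, we see from \eqref{series} that
$$
\iint S(v,u)Z(u,v)\,d\mu\,d\mu=\iint Y(v,u)\,\frac{Z(u,v)}{[u,v]}\,d\mu_{\nu+1}d\mu_{\nu+1}.
$$
Take $Z=K(b,v)K(u,a)(m_k(\Lambda)-1)$. By Proposition \ref{formula}, $(Q_k(S)-S)P$ equals $(c_{\nu+1}/c_\nu)^2\,\Phi_M(\tilde Y)$, where
$$
\tilde Y(v,u)=[v]^{1/p}\,Y(v,u)\,[u]^{1/q},\qquad M=\frac{[u]^{1/p}[v]^{1/q}}{[u,v]}\,\big(m_k(\Lambda)-1\big).
$$
The Bergman projection is bounded on $L^p(\mu_{\nu+1})$, so $\tilde Y$ has norm at most $C\|Y\|$ on $L^p(\mu)$.
On $X_\sigma\times X_{\sigma'}$, formula \eqref{cauchy} gives
$$
M=\sum_{s,s'\ge0}\frac1{2\pi i}\int_{\mathcal C_D}\big(m_k(s+s'+z)-1\big)
\sum_j1_{\{h=j+s,\,h'=j+s'\}}\frac{(e^j[u])^{1/p}(e^j[v])^{1/q}}{e^j[u,v]}\,G_{j,z}\,dz .
$$
The sum over $j$ is block diagonal. On the support of $\phi$, the function $1/\zeta$ agrees with a fixed function to which Lemma \ref{bump} applies.
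Together with Lemma \ref{Gjz}, this shows that the sum over $j$ has Schur norm at most $CD^2e^{-s/p-s'/q}$. By \eqref{basic} and \eqref{near1},
$$
\tn M\le Ck^{-\eta}\sum_{\sigma,\sigma',s,s'\ge0}D^3\,e^{-\eps D-s/p-s'/q}\,e^{\eta(s+s'+C_0D)}.
$$
The series converges if $\eta<\min(1/p,1/q,\eps/C_0)$.
\end{proof}

We can now prove the main result.

\begin{theo}\label{main}
Let $n\ge1$, $\nu>n$, $1<p<\infty$ and $\delta>1-|1/2-1/p|$. For any $S\in\LL(A^p_\nu)$ the following are equivalent:
\begin{enumerate}
\item[{\rm(1)}] $S\in\toep$;
\item[{\rm(2)}] $S$ is in the norm closure of $\cald_2$;
\item[{\rm(3)}] $S$ is in the norm closure of $\cald_1$;
\item[{\rm(4)}] $Q_N^\delta(S)\to S$ in norm.
\end{enumerate}
If instead $0\le\delta\le1-|1/2-1/p|$, there is a compact $S\in\toep$ with $\sup_N\|Q_N^\delta(S)\|=\infty$.
\end{theo}

\begin{proof}
By Theorem \ref{norms}, the operators that satisfy (4) form a closed subspace. If $Q_k(S)\to S$, then (4) holds by dominated convergence.
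Hence Proposition \ref{dense} shows that each of (1), (2) and (3) implies (4).

For the converses it suffices to check that $Q_k(S)\in\toep\cap\cald_1\cap\cald_2$ for every $S$ and $k$.
For a Toeplitz operator $T_a$, the form in the definition of $\cald_1$ is $\int af\overline g\,[z]\,d\mu$. So $T_a\in\cald_1$ by H\"older's inequality.
By \eqref{comm} and \eqref{lap},
$$
\lap B_0(Q_k(S))=\lap B_k(Q_0(S))=(\nu+k)(\nu+k-n)\,B_0\big(Q_k(S)-Q_{k+1}(S)\big),
$$
so $Q_k(S)\in\cald_2$.

Finally, polynomial operators have finite rank and belong to $\cald_1$. Their closure therefore consists of compact members of $\toep$.
For $\delta\le\delta_p$, Theorem \ref{norms} says that the maps $Q_N^\delta$ are not uniformly bounded on this closure.
The uniform boundedness principle gives the last assertion.
\end{proof}

For radial operators on the classical space, the equivalence of (1), (2) and (3) is the theorem of \cite{S08}.
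The density theorems of \cite{X,WZ} were not used above, and they follow from the implication (1)$\Rightarrow$(4).
We end with two applications.

\begin{coro}
If $\delta>\delta_p$, then for every $S\in\LL(A^p)$,
$$
\operatorname{dist}(S,\toep)\le\inf_N\|S-Q_N^\delta(S)\|\le\limsup_{N\to\infty}\|S-Q_N^\delta(S)\|\le C\operatorname{dist}(S,\toep).
$$
\end{coro}

\begin{proof}
The first inequality holds because $Q_N^\delta(S)\in\toep$. For the last one, take $T\in\toep$. By Theorem \ref{norms},
$\|S-Q_N^\delta(S)\|\le C\|S-T\|+\|T-Q_N^\delta(T)\|$, and the final term tends to $0$ by Theorem \ref{main}.
\end{proof}

Zorboska \cite{Zo} proved that a radial operator on the classical space with eigenvalues in $d_1$ is compact when its Berezin transform vanishes at the boundary.
Radiality can be dropped here as well.

\begin{coro}
If $S\in\cald_1\cup\cald_2$ and $B_0(S)(z)\to0$ as $|z|\to1$, then $S$ is compact.
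\end{coro}

\begin{proof}
By Theorem \ref{main}, $S\in\toep$. Mitkovski, Su\'arez and Wick \cite{MSW} proved that an operator on $A^p_\nu$ is compact if and only if it belongs to $\toep$
and its Berezin transform vanishes at the boundary.
\end{proof}

\end{document}
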